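# A Short Proof that Friends in a Forest Can Be Partitioned Fairly

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *fair partitioning of friends*, the vertices of a graph are agents who care about which of their neighbors share their group, and they must be split into $k$ groups of almost equal size. Deligkas, Eiben, Ioannidis, Knop, and Schierreich proved that every forest has such a partition that is both MMS and EFX. Their theorem allows arbitrary monotone utilities and gives a linear-time algorithm for additive ones. We give a short proof of the full theorem. We color the agents cyclically and let each of them, from the top down, permute the colors of itself and its children as it likes best. Both fairness guarantees then follow from one application of the pigeonhole principle. The argument also covers groups of arbitrary prescribed sizes.

## 1 Introduction

You run a hiking club that has grown by word of mouth: apart from the founders, every member was brought in by one friend. For the summer trip you have rented $k$ cabins of the same size. Each member has views on which friends make good company, and on which of them are fun only together. Can you fill the cabins so that nobody has a serious reason to complain?

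Li, Micha, Nikolov, and Shah [8] modeled such questions by a *friendship graph*, in which an agent values a group by the number of its friends there. Deligkas, Eiben, Ioannidis, Knop, and Schierreich [7] allowed general utilities. They also adapted notions from fair division to the model, among them the *maximin share* (MMS) and *envy-freeness up to any friend* (EFX). On general graphs, neither notion can be guaranteed. The main existence theorem of [7] says that on forests both can be guaranteed at once, for all monotone utilities.

The proof in [7] maintains a budget vector, computes an assignment vector for every agent, and has separate procedures for roots and for other agents. Its analysis takes seven claims. MMS and EFX are each checked twice, and the second check branches on whether the agent moves to the group of its parent. Is there a single reason why both guarantees hold?

### 1.1 Our Contribution

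We show that there is one. In Section 4, we prove the forest theorem [7, Theorem 9] in full, including the linear running time (Theorem 1). The procedure is close to that of [7], and the simplification lies in how it is specified and analyzed.

(a) Every agent, root or not, follows one rule: it takes the best set of friends that it can get by permuting colors among itself and its children.

(b) We need only one fact about the coloring: when an agent chooses, its own color is a most frequent one among itself and its children.

(c) MMS and EFX are two instances of one count, applied to all $k$ colors and to two colors, respectively. Neither instance needs a case distinction.

In Section 5, we show that (b) can also be arranged when the groups have prescribed, unequal sizes. This yields the extension stated in [7, Theorem 12]. The only outside result that we use is linear-time selection.

### 1.2 Related Work

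Our proof draws on earlier work on *partitioning of friends* and on *fair division*.

For *partitioning of friends*, Li et al. [8] found balanced partitions of trees that are envy-free up to one friend under binary utilities. They color the vertices in round-robin fashion and then repair the coloring from the top down by swaps between an agent and a child. The closest work is that of Deligkas et al. [7]. From it we keep the breadth-first order, the even distribution of children, the idea that an agent picks its favorite children and may join its parent, and the use of selection. Agarwal et al. [1] consider grids and bounded-degree graphs, and Shah and Viswanathan [10] give approximate guarantees on general graphs, both for binary utilities. We know of no proof of the forest theorem other than the one in [7].

In *fair division* of indivisible goods, MMS is due to Budish [5] and EFX to Caragiannis et al. [6]. Our count is modeled on the groupwise maximin share of Barman et al. [2]. We derive EFX from it in the way that Caragiannis et al. [6] derive EFX from the pairwise maximin share. Breaking ties in favor of larger sets is a device used by Plaut and Roughgarden [9].

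## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. An instance consists of a set $A$ of $n$ *agents*, a *friendship graph* $G=(A,E)$, and a positive integer $k\le n$. The neighbors of an agent $a$ are its *friends*, and they form the set $F(a)$.

Each agent $a$ has a *utility function* $u_a\colon 2^A\to\mathbb{R}_{\ge0}$. As in [7], only friends matter, that is, $u_a(X)=u_a(X\cap F(a))$. The function is *monotone* if $X\subseteq Y$ implies $u_a(X)\le u_a(Y)$. It is *additive* if $u_a(X)=\sum_{b\in X}u_a(\{b\})$ for all $X$.

We view a $k$-partition $\pi=(\pi_1,\dots,\pi_k)$ of $A$ as a coloring, in which the agents of $\pi_y$ have *color* $y$. The part containing $a$ is $\pi(a)$. The partition is *balanced* if every part has $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ members.

In running times, adding or comparing two utilities is one step. We use the selection theorem of Blum et al. [4]: given $N$ numbers and $t\le N$, the $t$ largest of them can be found in $O(N)$ time.

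## 3 Fairness Concepts

The following two definitions are those of [7].

**Definition 1 (MMS).** A partition $\pi$ is *MMS* if $u_a(\pi(a))\ge\min_{y\in[k]}u_a(\pi'_y)$ for every agent $a$ and every balanced $k$-partition $\pi'$.

**Definition 2 (EFX).** A partition $\pi$ is *EFX* if $u_a(\pi(a))\ge u_a(\pi(b)\setminus\{b,c\})$ for all agents $a,b$ and every $c\in F(a)\cap(\pi(b)\setminus\{b\})$.

It is convenient to prove slightly more. We ask that every agent $a$ satisfy two conditions.

**(M)** For every split of $F(a)$ into $k$ possibly empty sets, one of the sets has utility at most $u_a(\pi(a))$.

**(E)** For every part $\pi_y\ne\pi(a)$ and every $c\in F(a)\cap\pi_y$, we have $u_a(\pi_y\setminus\{c\})\le u_a(\pi(a))$.

Condition (M) gives MMS, since only friends matter. For monotone utilities, condition (E) gives EFX: removing $b$ as well cannot increase utility, and the case $b\in\pi(a)$ is trivial.

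## 4 Forest Friendship Graphs

The idea is as follows. We start from a balanced coloring and let each agent rearrange the colors of itself and its children. Its own color will be the most plentiful one, so it has no reason to switch to any color except that of its parent. Such a switch can only help the parent. Moreover, however the agent's friends are split up, one of the pieces is small enough for the agent to have taken it.

**Theorem 1** (Deligkas et al. [7])**.** *If $G$ is a forest and the utilities are monotone, then some balanced $k$-partition is both MMS and EFX. For additive utilities, such a partition can be computed in $O(n)$ time.*

*Proof.* Root every tree and list the agents, tree by tree, in breadth-first order. Every agent then precedes its children, and these are consecutive in the list. Color the list cyclically with $1,2,\dots,k,1,2,\dots$. This coloring is balanced.

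The *family* of an agent consists of the agent and its children. A *shuffle* by an agent permutes the colors among the members of its family, so it preserves the sizes of all parts. The agents take turns in the order of the list, and each performs one shuffle.

Consider the turn of an agent $a$. Let $j$ be its current color, let $p$ be its parent, and let $i$ be the color of $p$. If $a$ is a root, ignore all mentions of $p$ and $i$. Let $m_y$ be the number of members of the family of $a$ that have color $y$. A shuffle by $a$ changes neither $i$ nor the numbers $m_y$.

**Claim 1.** *We have $m_j\ge m_y$ for every color $y$.*

*Proof.* No earlier shuffle has touched the $d$ children of $a$. They are consecutive in the list, so each color occurs $\lfloor d/k\rfloor$ or $\lceil d/k\rceil$ times among them. Counting $a$ as well, we get $m_j\ge\lfloor d/k\rfloor+1\ge m_y$ for all $y\ne j$. ◀

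Call a set $X\subseteq F(a)$ *attainable* if some shuffle by $a$ puts all of $X$ in the part of $a$. A shuffle can give a color $y$ with $m_y\ge1$ to $a$ and any $m_y-1$ of its children. Hence $X$ is attainable exactly when there is a color $y$ such that

$$
X\text{ contains fewer than } m_y \text{ children of } a,\quad\text{and}\quad y=i\ \text{ if }\ p\in X. \tag{1}
$$

Agent $a$ picks an attainable set $S$ of maximum utility and, among those, one of maximum size. It then shuffles so as to attain $S$. If $p\in S$, it takes color $i$. Otherwise it keeps color $j$, which is possible by Claim 1. By monotonicity and the choice of $S$, no proper superset of $S$ is attainable. In particular, $S$ is now exactly the set of friends of $a$ in its part.

**Claim 2.** *Consider the coloring just after this shuffle, and let $K$ be a set of colors that includes the color of $a$. If the friends of $a$ with colors in $K$ are split into $|K|$ possibly empty sets, then one of these sets is attainable.*

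*Proof.* Name the sets $X_y$, for $y\in K$, so that $p$, if present, lies in $X_i$. Exactly $\sum_{y\in K}m_y$ members of the family have a color in $K$, and $a$ is one of them. So the sets contain $\sum_{y\in K}m_y-1$ children in total. Therefore some $X_y$ contains fewer than $m_y$ children, and it is attainable by (1). ◀

Every attainable set has utility at most $u_a(S)=u_a(\pi(a))$. Thus Claim 2 with $K=[k]$ gives (M).

For (E), let $Y$ be the set of friends of $a$ in another part, and let $c\in Y$. Apply Claim 2 to the colors of these two parts, splitting $S\cup Y$ into $S\cup\{c\}$ and $Y\setminus\{c\}$. The first set is not attainable, so the second one is. This gives (E).

Later turns preserve both conditions. An agent belongs only to its own family and to that of its parent. Hence $a$ and $p$ are never recolored again, and a child of $a$ can be recolored only in its own turn. In that turn, the child either keeps its color or takes the color of $a$. So the set of friends of $a$ in its own part can only grow, and the set of its friends in any other part can only shrink. By monotonicity, (M) and (E) still hold for $a$ at the end. The final partition is therefore balanced, MMS, and EFX.

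Finally, let the utilities be additive. By (1) and Claim 1, we can take $S$ to be the better of two candidates, with ties broken by size:

- the $m_j-1$ most valuable children;
- if $p$ exists and $m_i\ge1$, the parent together with the $m_i-1$ most valuable children.

One scan of the family gives $m_i$ and $m_j$, and selection gives the candidates. To perform the shuffle, let $y$ be the color that $a$ is to have, and let $T$ consist of $a$ and its $m_y-1$ chosen children. The members of $T$ without color $y$ are as numerous as the family members outside $T$ with color $y$. We pair them up and swap colors within each pair. A turn thus takes time linear in the size of the family, and these sizes sum to less than $2n$. ∎

## 5 Beyond Balanced Sizes

In hedonic games with fixed-size coalitions, introduced by Bilò, Monaco, and Moscardelli [3], the input prescribes positive sizes $n_1\ge\dots\ge n_k$ that sum to $n$. The partitions $\pi'$ in Definition 1 then range over partitions with these sizes, so (M) still gives MMS.

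Deligkas et al. [7, Theorem 12] state that their forest theorem carries over to this setting. With unequal sizes, the children of an agent need not be spread evenly over the colors. Our proof, however, uses the initial coloring only through its part sizes and Claim 1. We use the rule from [7] of always filling a part with the most free places, and we break ties by the smallest index.

**Theorem 2.** *If $G$ is a forest and the utilities are monotone, then for any prescribed sizes some partition with these sizes is both MMS and EFX. For additive utilities, it can be computed in $O(n)$ time.*

*Proof.* Color the breadth-first list in rounds $r=n_1,n_1-1,\dots,1$. Round $r$ gives the colors $y$ with $n_y\ge r$, in increasing order, to the next agents in the list. This takes $O(n)$ time and uses each color $y$ exactly $n_y$ times. A color that occurs in one round occurs in every later round. The agents now take turns as before, and it suffices to prove Claim 1.

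Let $a$ have color $j$ at the start of its turn. The claim is trivial if $a$ has no children. Otherwise, let $P$ be the set of agents that precede its first child. By the breadth-first order, $P$ contains $a$ and the families of all agents before $a$. All earlier shuffles took place inside $P$, so the children of $a$ still have their initial colors, and $j$ was the initial color of some agent in $P$.

Take two successive occurrences of a color $y\ne j$ among the children of $a$. They lie in consecutive rounds. Both rounds contain $j$, because $j$ has already been used. If $j>y$, then $j$ comes after $y$ in the first of these rounds. If $j<y$, then $j$ comes before $y$ in the second. Either way, a child of color $j$ lies between the two occurrences. So, among the children, the number of occurrences of $y$ exceeds that of $j$ by at most one. Counting $a$ gives $m_j\ge m_y$. ∎

## 6 Conclusion

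On forests, MMS and EFX have a common cause: in every split of an agent's friends, one piece is attainable. The count behind this uses the fact that an agent has at most one friend outside its family. Can it be adapted to graphs with few cycles? Also, for general monotone utilities, our rule asks for a best set of bounded size, which may be expensive to find. It would be interesting to know for which classes of utilities a cheaper choice suffices.

## References

[1] P. Agarwal, H. Agarwal, V. Raj, and S. Nath. Harmonious balanced partitioning of a network of agents. In *Proceedings of AAMAS*, 2025.

[2] S. Barman, A. Biswas, S. K. Krishnamurthy, and Y. Narahari. Groupwise maximin fair allocation of indivisible goods. In *Proceedings of AAAI*, 2018. arXiv:1711.07621.

[3] V. Bilò, G. Monaco, and L. Moscardelli. Hedonic games with fixed-size coalitions. In *Proceedings of AAAI*, 2022.

[4] M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest, and R. E. Tarjan. Time bounds for selection. *Journal of Computer and System Sciences*, 7(4):448–461, 1973.

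[5] E. Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. *Journal of Political Economy*, 119(6):1061–1103, 2011.

[6] I. Caragiannis, D. Kurokawa, H. Moulin, A. D. Procaccia, N. Shah, and J. Wang. The unreasonable fairness of maximum Nash welfare. *ACM Transactions on Economics and Computation*, 7(3), 2019.

[7] A. Deligkas, E. Eiben, S. D. Ioannidis, D. Knop, and Š. Schierreich. Balanced and fair partitioning of friends. arXiv:2503.10830, 2025. Extended abstract in *Proceedings of AAAI*, 2025. Theorem numbers refer to the arXiv version.

[8] L. Li, E. Micha, A. Nikolov, and N. Shah. Partitioning friends fairly. In *Proceedings of AAAI*, 2023.

[9] B. Plaut and T. Roughgarden. Almost envy-freeness with general valuations. *SIAM Journal on Discrete Mathematics*, 34(2):1039–1068, 2020.

[10] N. Shah and V. Viswanathan. Improved fair graph partitions. arXiv:2605.03238, 2026.
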